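\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\br}{\langle a\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\title{Absence of Quasiparticles at the Spectral Edge of One-dimensional Quantum Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-dimensional gases with a repulsive interaction of finite range.
For every density and interaction strength we prove that the dynamic structure
factor has no delta peak along the lower edge of the energy-momentum spectrum.
We also prove that the momentum-averaged quasiparticle weight of a mobile
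impurity in the Lieb--Liniger gas vanishes in the thermodynamic limit, for every
impurity mass and every nonzero coupling.
\end{abstract}

\section{Introduction}

In Landau's description of a quantum liquid, the lowest excitation of small
momentum $k$ is a particle. Its energy $\epsilon(k)$ is the lower edge of the
energy-momentum spectrum, and it contributes a term $Z(k)\delta(E-\epsilon(k))$
to the dynamic structure factor. We refer to \cite{CDZ} for the mathematical
questions raised by this picture.

In one dimension the picture is expected to fail. Although the Bogoliubov
approximation still produces a delta peak, calculations in \cite{PKKG,KPKG} found
a power law in its place. Imambekov and Glazman \cite{IG} predicted the exponent
for general Galilean invariant liquids; see \cite{ISG} for a review. Their argument
starts from an effective Hamiltonian, which has not been derived from the
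many-body problem. Its assumptions are examined in \cite{MPM}. The predicted edge
behavior has been checked in exactly solvable cases, such as the
Calogero--Sutherland model \cite{Pu} and the Lieb--Liniger model \cite{KKMST}.
For a non-integrable gas we know of no proof that the delta peak is absent.

The same question arises for an impurity moving through the gas. Here the weight
of the peak is the squared overlap between the ground states at fixed momentum
with and without the interaction. Its vanishing is predicted in \cite{KG,ISG}.
For an ideal Fermi gas, a contact interaction and equal masses, it has been
derived from the Bethe ansatz by Castella and Zotos \cite{CZ} in the repulsive
case, and recently by Orso \cite{Or} in the attractive case. That method is not
available for general masses and couplings.

We first treat the gas alone, with a repulsive pair potential of arbitrary
strength, at arbitrary density. We show that $\epsilon(\cdot)$ is Lipschitz
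continuous in the thermodynamic limit. For our potentials this proves the
one-dimensional case of the continuity conjecture in \cite{CDZ}. Our main result
is that $Z(k)=0$ for almost every $k$. Neither Luttinger liquid behavior nor a
positive speed of sound is assumed. The statements are in Section
\ref{sec:gas} and the proofs in Section \ref{sec:gasproof}.

We then add an impurity of arbitrary finite mass, with an interaction of either
sign. We show that its quasiparticle weight, averaged over a bounded interval of
momenta, tends to zero. For this we need that the edge $\epsilon(\cdot)$ of the
gas does not vanish identically, which we verify for the Lieb--Liniger gas. This
is the content of Sections \ref{sec:imp} and \ref{sec:impproof}. Our results are
qualitative. We do not obtain the exponents of \cite{IG}, and we make no claim
about peaks above the edge.

The physical reason is conservation of mass. An excitation with momentum $k$ and
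velocity $V$, which adds a mass $M$ to the system, carries the mass current $k-MV$
in its rest frame. In higher dimensions this current returns as a backflow around
the excitation \cite{FC}. On a line a stationary current is constant in space, so
a localized excitation should have $k=MV$. The main work is to exclude that the
balance is restored by rare, very large fluctuations of the current.

Hasler and Herbst \cite{HH} excluded ground states of charged particles in
non-relativistic QED, at arbitrary coupling, by combining the tangent to the
ground state energy at a point of differentiability with a virial identity. We
use both devices. Their proof also needs the pull-through formula for the free
photon field, which is not available for an interacting gas. We work instead with
local boosts and with slowly varying displacements of the particles. The latter
are familiar from proofs of the absence of crystalline order \cite{FP}. Our
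bounds on ground state fluctuations are versions of the sum rule arguments of
\cite{Fe,PS}.

\section{Density and Current}\label{sec:current}

Consider particles on the circle $\T=\R/L\Z$ with positions $x_j$, momenta
$p_j=-i\partial_j$ and masses $m_j$. We write $|x|$ for the distance from $x\in\T$
to $0$, and $g_a=g(\cdot-a)$. Compactly supported functions on $\R$ are regarded
as functions on $\T$ when $L$ is large. Set
$$
\rho(g)=\sum_j m_jg(x_j),\qquad
J(g)=\frac12\sum_j\big(g(x_j)p_j+p_jg(x_j)\big),\qquad P=J(1).
$$
These operators satisfy
\begin{equation}\label{comm}
[J(f),\rho(g)]=-i\rho(fg'),\qquad [J(f),J(g)]=-iJ(fg'-gf').
\end{equation}
The operators $\rho_q=\rho(e^{iqx})$ and $J_q=J(e^{iqx})$ raise the total momentum
$P$ by $q$. Sums over momenta run over $\frac{2\pi}{L}\Z$.

The current in a frame moving with velocity $V$ is
$$
B(g)=J(g)-V\rho(g)=\frac12\sum_j\big(g(x_j)\pi_j+\pi_jg(x_j)\big),
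\qquad \pi_j=p_j-m_jV .
$$
Let $g$ be real and smooth, and let $\varphi_t$ be the flow of $\dot x=g(x)$. The
unitary group $W_t=e^{itB(g)}$ acts by
$$
(W_t\Phi)(x)=\Big(\prod_j\varphi_t'(x_j)^{1/2}e^{-im_jV(\varphi_t(x_j)-x_j)}\Big)
\Phi\big((\varphi_t(x_j))_j\big).
$$
Conjugation, $X\mapsto W_t^*XW_t$, therefore makes the substitutions
\begin{equation}\label{flow}
x_j\mapsto\varphi_{-t}(x_j),\qquad
\pi_j\mapsto\tfrac12\big(\lambda_t(x_j)\pi_j+\pi_j\lambda_t(x_j)\big),\qquad
\lambda_t=1/\varphi_{-t}' .
\end{equation}
If $g=G'$ with $G$ periodic, conjugation with the local boost $e^{is\rho(G)}$
makes the substitution
\begin{equation}\label{boost}
p_j\mapsto p_j+sm_jg(x_j).
\end{equation}

A \emph{weight} is a Lipschitz function $\omega:\T\to(0,1]$ with
$|\omega'|\le2\omega$. Operator inequalities are meant in the sense of forms, and
$\hat f$ denotes the unitary Fourier transform on $\R$. Constants $C$ may change
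from line to line. They never depend on $L$, which is always taken large.

\section{The Gas: Model and Statement of Results}\label{sec:gas}

We consider $N$ bosons of mass $1$, with Hamiltonian
$$
H=\frac12\sum_{j=1}^Np_j^2+\sum_{j<l}v(x_j-x_l),\qquad v=c\,\delta+w .
$$
We assume that $0\le c\le\infty$, that $w\in C_c^2(\R)$ is even and nonnegative,
and that $c>0$ or $w(0)>0$. The form domain consists of the symmetric functions
in $H^1(\T^N)$. For $c=\infty$ they are required to vanish when two positions
coincide, and the contact term is omitted. For $c=\infty$ and odd $N$, Girardeau's
mapping \cite{Gi} identifies the model with spinless fermions interacting through
$w$. For $w=0$ it is the Lieb--Liniger gas \cite{LL}.

Let $E_0$ be the ground state energy. The normalized ground state $\Omega\ge0$ is
unique, and $P\Omega=0$. Let $H(k)$ be the restriction of $H$ to the subspace
$P=k$, and set
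$$
\epsilon_L(k)=\inf\sigma(H(k))-E_0 .
$$
We extend this even, nonnegative function to $\R$ by linear interpolation. The
thermodynamic limit is taken along any sequence with $L\to\infty$ and
$N/L\to\rho_0\in(0,\infty)$.

\begin{proposition}\label{prop:lip}
There is a constant $C$, depending only on $v$ and $\rho_0$, such that on any
bounded interval $\epsilon_L$ is Lipschitz with constant $C$ for all large $L$.
\end{proposition}

It follows that the infimum of the excitation spectrum defined in \cite{CDZ}
equals $\liminf_L\epsilon_L(k)$ and is Lipschitz continuous. Its continuity is
part (1) of Conjecture 1.1 in that paper.

By a \emph{local observable} we mean a function $A=F(\rho(f_1),\dots,\rho(f_n))$,
where the $f_i\in C_c^\infty(\R)$ are real and $F:\R^n\to\R$ is globally Lipschitz.
Let $\nu_L$ be the joint spectral measure of $(P,H-E_0)$ in the vector $A\Omega$.
We shall see that these measures are bounded and tight. Thus every sequence of
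volumes has a subsequence along which
\begin{equation}\label{limit}
\epsilon_L\to\epsilon\ \text{ locally uniformly},\qquad
\nu_L\to\nu\ \text{ weakly}.
\end{equation}
The measure $\nu$ is supported in $\{(k,E):E\ge\epsilon(k)\}$. We define the
\emph{quasiparticle weight} $Z(k)$ as the density of the absolutely continuous
part of the measure
$$
X\mapsto\nu\big(\{(k,\epsilon(k)):k\in X\}\big),\qquad X\subset\R .
$$

\begin{theorem}\label{thm:gas}
For every local observable and every limit \eqref{limit}, $Z(k)=0$ for almost
every $k$.
\end{theorem}

For $A=\rho(f)$ the measure $\nu$ is $|\hat f(k)|^2$ times the dynamic structure
factor. So the structure factor contains no term $z(k)\delta(E-\epsilon(k))$ with
$z>0$ on a set of positive measure. The theorem does not concern contributions
carried by a null set of momenta, such as the elastic peak at $k=0$.

\section{The Gas: Proof of Results}\label{sec:gasproof}

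We begin by bounding the energy in a region by the excitation energy of the whole
system. Divide $\T$ into $\lfloor L\rfloor$ cells of equal length. Let $n_\alpha$
be the number of particles in the cell $\alpha$, and $\omega_\alpha$ the value of
a weight $\omega$ at its midpoint. We set
$$
\EE_1(\omega)=\sum_jp_j\omega(x_j)p_j+\sum_{j\ne l}\omega(x_j)v(x_j-x_l),\qquad
\EE(\omega)=\EE_1(\omega)+\sum_\alpha\omega_\alpha n_\alpha^2 .
$$
Note that $\rho(\omega)\le C\EE(\omega)$, and that for every $\tau>0$
\begin{equation}\label{number}
\rho(\omega)\le\tau\EE(\omega)+C_\tau{\textstyle\int}\omega,\qquad
\rho(\omega)^2\le C\EE(\omega){\textstyle\int}\omega .
\end{equation}

\begin{lemma}\label{lem:local}
For all weights $\omega$ we have $\EE(\omega)\le C(H-E_0+\int\omega)$.
\end{lemma}

\begin{proof}
Let $E_0(n)$ be the ground state energy of $n$ particles on $\T$, and $\Omega_n$
the ground state. Recall that $E_0(n)$ is also the infimum over wave functions
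without any symmetry.

\step{1} $E_0(n+1)\le E_0(n)+C$ for $n<N$.

This is trivial for $n=0$. Otherwise let $r=L/4N$ and
$f=\min(1,r^{-1}\min_{j\le n}|x_{n+1}-x_j|)$. Then
$\|f\Omega_n\|^2\ge L-2rn\ge L/2$. Since $f$ vanishes at contact with the new
particle, the form of the $(n+1)$-particle Hamiltonian minus $E_0(n)$, evaluated
at $f\Omega_n$, is
$$
\int\Omega_n^2\Big(\tfrac12|\nabla f|^2+f^2\sum_{j\le n}w(x_{n+1}-x_j)\Big)
\le \frac{2n}{r}+n\|w\|_1\le CL .
$$

\step{2} $\EE_1(\omega)\le C(H-E_0)+C\rho(\omega)$.

Put $\chi=(\omega/2)^{1/2}$ and $\bar\chi=(1-\omega/2)^{1/2}$, so that
$\chi'^2+\bar\chi'^2\le C\omega$. For $X\subset\{1,\dots,N\}$ let
$\Phi_X=\prod_{j\in X}\chi(x_j)\prod_{j\notin X}\bar\chi(x_j)\,\Phi$. The IMS
localization formula gives
$$
\sum_X(\Phi_X,H\Phi_X)\le(\Phi,(H+C\rho(\omega))\Phi).
$$
By Step 1, the terms of $H$ involving only particles outside $X$ are bounded below
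by $E_0-C|X|$, and $\sum_X|X|\,\|\Phi_X\|^2=\frac12(\Phi,\rho(\omega)\Phi)$. For
the remaining kinetic terms,
$$
\sum_{X\ni j}\|p_j\Phi_X\|^2=\|p_j\chi(x_j)\Phi\|^2
\ge\tfrac12\|\chi(x_j)p_j\Phi\|^2-\|\chi'(x_j)\Phi\|^2 .
$$
After summation over $X$, the remaining potential terms carry the factor
$1-\bar\chi(x_j)^2\bar\chi(x_l)^2\ge\frac14(\omega(x_j)+\omega(x_l))$. This proves
Step 2.

\step{3} $\sum_\alpha\omega_\alpha n_\alpha^2\le C\EE_1(\omega)+C\int\omega$.

By Neumann bracketing it suffices to show that $n\ge2$ particles in one cell have
Neumann energy at least $n^2/C-C$. If $w(0)>0$, divide the cell into a fixed
number of intervals within which any two particles interact with energy at least
$w(0)/2$, and count pairs. If $c>0$, divide it into $\lfloor n/2\rfloor$ equal
intervals, of length $\ell\le\min(2,6/n)$. However the particles are distributed,
there are at least $n/4$ disjoint pairs whose two members share an interval. Let
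$e(\ell,c)$ be the Neumann energy of such a pair with contact interaction. It is
positive, increasing and concave in $c>0$, so by scaling
$e(\ell,c)=\ell^{-2}e(1,c\ell)\ge e(1,2c)/2\ell$. This proves Step 3.

\medskip
The lemma follows from Steps 2 and 3 and the first inequality in \eqref{number}.
\end{proof}

For a complex, symmetric Lipschitz function $F$ of the positions,
\begin{equation}\label{gsr}
(F\Omega,(H-E_0)F\Omega)=\tfrac12\int|\nabla F|^2\Omega^2 .
\end{equation}
Take $F=\rho(e^{-|x|})$. Then $F^2\le C(H-E_0+1)$ by \eqref{number} and Lemma
\ref{lem:local}. Evaluating this first at $\Omega$ and then at $F\Omega$ gives
$(\Omega,F^4\Omega)\le C$. Hence for a local observable
\begin{equation}\label{moments}
(\Omega,A^4\Omega)\le C,\qquad \int(1+k^2+E)\,d\nu_L(k,E)\le C .
\end{equation}
In particular the measures $\nu_L$ are bounded and tight.

\begin{lemma}\label{lem:flow}
Let $R\ge1$, let $\omega$ be a weight, and let $g$ be real and smooth with
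$|g^{(n)}|\le C_0R^{-n}\omega$ for $0\le n\le4$. Let $W_t=e^{itB(g)}$ and
$|t|\le1$. Then
$$
\sum_\pm W_{\pm t}^*(H-VP)W_{\pm t}\le2(H-VP)
+Ct^2R^{-2}\big(H-E_0+{\textstyle\int}\omega\big).
$$
If $\rho(\omega)\le y$ on the support of $\Phi$, then
$$
\|(W_t^*PW_t-P-tB(g'))\Phi\|^2\le
CyR^{-4}\big(\Phi,(H-E_0+{\textstyle\int}\omega)\Phi\big).
$$
The constants depend only on $v$, $\rho_0$, $C_0$ and $V$.
\end{lemma}

\begin{proof}
The flow moves points by at most $C_0$, so it changes $\omega$ by a bounded
factor. From $\lambda_t=\exp\int_0^tg'(\varphi_{-s})\,ds$ we get
\begin{gather*}
\lambda_t=1+tg'+O(t^2R^{-2}\omega),\qquad
\lambda_t'=tg''+O(t^2R^{-3}\omega),\\
\lambda_t''=tg'''+O(t^2R^{-4}\omega).
\end{gather*}
Up to a constant, $H-VP$ is $H$ with $p_j$ replaced by $\pi_j$. Under
\eqref{flow},
$$
\pi^2\mapsto\pi\lambda_t^2\pi-\tfrac14(\lambda_t'^2+2\lambda_t\lambda_t''),\qquad
\delta(x_j-x_l)\mapsto\lambda_t(x_j)\delta(x_j-x_l).
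$$
The terms linear in $t$ cancel in the sum over the two signs. What is left of the
change is at most $Ct^2R^{-2}\EE(\omega)$.

The term $w(x_j-x_l)$ becomes $w(r(t))$, where
$r(t)=\varphi_{-t}(x_j)-\varphi_{-t}(x_l)$. Only pairs with $|x_j-x_l|\le C$
contribute. For them $|\dot r|\le CR^{-1}\omega(x_j)$ and
$|\ddot r|\le CR^{-2}\omega(x_j)$. The second differences of these terms therefore
sum to at most $Ct^2R^{-2}\sum_\alpha\omega_\alpha n_\alpha^2$. Lemma
\ref{lem:local} now gives the first inequality.

By \eqref{flow}, the operator in the second inequality is $B(\lambda_t-1-tg')$.
Applied to $\Phi$, it is pointwise bounded by
$CR^{-2}\sum_j\omega(x_j)(|\partial_j\Phi|+|\Phi|)$. The Schwarz inequality and
Lemma \ref{lem:local} finish the proof.
\end{proof}

\begin{lemma}\label{lem:current}
Let $q\in\frac{2\pi}{L}\Z\cap(0,1]$ and $g=\cos qx$. Let $\Phi$ be a normalized
eigenvector of $H$ with eigenvalue $E\le E_0+L$. Then $J(g)\Phi$ is in the form
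domain, and
$$
(J(g)\Phi,(H-E)J(g)\Phi)\le Cq^2L .
$$
Moreover $\|J_{\pm q}\Omega\|^2\le CqL$.
\end{lemma}

\begin{proof}
The form of $H-E$ has the same value at $W_t\Phi$ and at $(W_t-1)\Phi$. Apply
Lemma \ref{lem:flow} with $V=0$, $\omega=1$ and $R=1/q$, divide by $t^2$, and let
$t\to0$. Lower semicontinuity of the form gives the first assertion. For real
smooth $G$,
\begin{equation}\label{fsum}
\begin{aligned}
(H-E)\rho(G)\Phi&=-iJ(G')\Phi,\\
(\rho(G)\Phi,(H-E)\rho(G)\Phi)&=\tfrac12(\Phi,\rho(G'^2)\Phi).
\end{aligned}
\end{equation}
Take $G'=g$ and $\Phi=\Omega$. The Schwarz inequality for the form of $H-E_0$
gives
$$
\|J(g)\Omega\|^2=|(J(g)\Omega,(H-E_0)\rho(G)\Omega)|\le(Cq^2LN)^{1/2}.
$$
The left side equals $\frac14(\|J_q\Omega\|^2+\|J_{-q}\Omega\|^2)$.
\end{proof}

\noindent{\it Proof of Proposition \ref{prop:lip}.}
Put $q=2\pi/L$, $g=\cos qx$ and $\Delta(k)=\epsilon_L(k+q)-\epsilon_L(k)$. Suppose
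$k\in q\Z$, $|k|\le N/2$ and $\epsilon_L(k)\le L$. Let $\Phi$ be a normalized
ground state of $H(k)$, with energy $E$. Then
$(\rho(g)+J(g))\Phi=\Phi_++\Phi_-$, where
$\Phi_\pm=\frac12(\rho_{\pm q}+J_{\pm q})\Phi$ has momentum $k\pm q$. By
\eqref{comm},
$$
\|\Phi_+\|^2-\|\Phi_-\|^2=\tfrac12q(N+k)\ge\tfrac14qN .
$$
By \eqref{fsum} and \eqref{comm},
$$
2\,{\rm Re}\,(\rho(g)\Phi,(H-E)J(g)\Phi)=(\Phi,J(g'^2-gg'')\Phi)=q^2k .
$$
Together with \eqref{fsum} and Lemma \ref{lem:current}, this bounds the form of
$H-E$ at $\Phi_++\Phi_-$ by $Cq^2L$. Hence
$$
\|\Phi_+\|^2\Delta(k)-\|\Phi_-\|^2\Delta(k-q)\le Cq^2L .
$$
So there is a constant $C_1\ge8/\rho_0$ such that $\Delta(k)>C_1q$ implies
$\Delta(k-q)>\Delta(k)$.

Suppose $\Delta(k)>C_1q$ at a point with $|k|\le N/4$ and $\epsilon_L(k)\le L$.
Then $\epsilon_L(k-q)<\epsilon_L(k)$, and we may repeat the argument at
$k-q,k-2q,\dots$ down to $-N/2$. At the last of these points
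$\epsilon_L\le L-C_1(N/4-q)<0$, which is impossible. Therefore
$\Delta(k)\le C_1q$ whenever $|k|\le N/4$ and $\epsilon_L(k)\le L$. Induction from
$\epsilon_L(0)=0$ and evenness show that both conditions hold on any bounded
interval for large $L$. Finally $\Delta(k)=-\Delta(-k-q)\ge-C_1q$ there. \qed

\medskip
From now on we fix a sequence as in \eqref{limit}. The next lemma bounds the
density fluctuations, using a trial state with many phonons.

\begin{lemma}\label{lem:density}
If $\epsilon\not\equiv0$, there are $q_0>0$ and $C$ such that for every compact
interval $I\subset(0,q_0)$
$$
\limsup_{L\to\infty}L^{-2}\sum_{q\in I}\|\rho_q\Omega\|^2\le C\int_Iq\,dq .
$$
\end{lemma}

\begin{proof}
Choose $0<k_1<k_2$ and $\epsilon_1>0$ with $\epsilon_L\ge\epsilon_1$ on $[k_1,k_2]$
for large $L$. Let $q_0=\min(1,k_2-k_1)$. Every $q\in(0,q_0)$ has a multiple in
$(k_1,k_2)$. After subdividing $I$ we may thus assume $nI\subset[k_1,k_2]$ for
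some integer $n$.

Consider the vector valued functions $z=(\rho_q)_{q\in I}$ and
$F=|z|(z/|z|)^{\otimes n}$. The function $F$ is Lipschitz, and each component of
$F\Omega$ has a definite momentum in $[k_1,k_2]$. Splitting $\partial_jz$ into its
parts parallel and orthogonal to $z$, we find
$$
|\partial_jF|^2\le n\sum_{q\in I}q^2+n^2|T(x_j)|^2,\qquad
T(x)=|z|^{-1}\sum_{q\in I}q\,\overline{\rho_q}\,e^{iqx}.
$$
Since $\int_\T(|T|^2+|T'|^2)\le2L$, the Sobolev inequality in each cell gives
$\sum_j|T(x_j)|^2\le CL\max_\alpha n_\alpha$. By Lemma \ref{lem:local} with
$\omega=1$, the expectation of $\max_\alpha n_\alpha$ in $\Omega$ is at most
$CL^{1/2}$. Now \eqref{gsr}, summed over the components of $F$, yields
$$
\epsilon_1\sum_{q\in I}\|\rho_q\Omega\|^2\le
\frac{N}{2}\sum_{q\in I}nq^2+Cn^2L^{3/2}.
$$
As $nq\le k_2$, the lemma follows.
\end{proof}

Let $\gamma$ be a real function with $\hat\gamma\in C_c^\infty(\R\setminus\{0\})$.
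For $1\le R\le L$ we set, for the rest of this section,
\begin{equation}\label{testfn}
g(x)=\sum_{n\in\Z}\gamma\Big(\frac{x+nL}{R}\Big),\qquad
\langle x\rangle=1+\frac{|x|}{R},\qquad \omega(x)=\langle x\rangle^{-2}.
\end{equation}
Then $g$ has mean zero and $\int\omega\le2R$. Each pair of translates
$g_a,\omega_a$ satisfies the hypotheses of Lemma \ref{lem:flow}, with $C_0$
depending only on $\gamma$.

\begin{lemma}\label{lem:small}
For every $\eta>0$ one can choose $\gamma$ with $\gamma(0)=1$ such that, for all
large $R$, $\limsup_L\|J(g)\Omega\|\le\eta$. If $\epsilon\not\equiv0$, one can
arrange that also $\limsup_L\|\rho(g)\Omega\|\le\eta$.
\end{lemma}

\begin{proof}
The Fourier coefficients of $g$ are $\sqrt{2\pi}RL^{-1}\hat\gamma(Rq)$, and
$\|\rho_{-q}\Omega\|=\|\rho_q\Omega\|$. By Lemmas \ref{lem:current} and
\ref{lem:density}, the squares of the two upper limits are at most
$C\int|q||\hat\gamma(q)|^2dq$ for large $R$, with $C$ independent of $\gamma$. Fix
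a real $\gamma_1$ with $\gamma_1(0)=1$ and
$\hat\gamma_1\in C_c^\infty(\{1<|q|<2\})$, and take
$\gamma(x)=n^{-1}\sum_{l=1}^n\gamma_1(2^lx)$. The integral is invariant under
dilations and the summands have disjoint Fourier supports. So it equals $C/n$.
\end{proof}

The next two lemmas concern states close to a tangent of the edge. Fix $\gamma$
and real numbers $k,\epsilon_0,V$. We consider a sequence of volumes and of
parameters $R\le L$ and $\theta\in[0,1]$, with $R\to\infty$ and $\theta\to0$. The
index of the sequence is suppressed. We require that either $\theta R\ge1$ or
$\theta=V=0$. Put $D=P-k$ and
$$
K=H-E_0-\epsilon_0-VD+\theta(RD^2+R^{-1}).
$$
Then $H-E_0\le K+C$. We assume
\begin{equation}\label{tangent}
K\ge\tfrac12\theta(RD^2+R^{-1}).
\end{equation}
Conjugate the inequality $K-\frac12\theta RD^2\ge0$ with the boost \eqref{boost}
belonging to $g_a$. This replaces $D$ by $D+s\rho(g_a)$ and adds
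$sB(g_a)+\frac12s^2\rho(g_a^2)$ to $H-VP$. Thus for all $s\in\R$ and $a\in\T$
\begin{equation}\label{key}
K+sB(g_a)+s^2Y_a\ge0,\qquad Y_a=\tfrac12\rho(g_a^2)+\theta R\rho(g_a)^2 .
\end{equation}
To control $Y_a$ we use the following function of the positions:
$$
\NN_\theta=\frac1R\rho(\omega)+\frac\theta R\int_\T\omega(a)\rho(g_a)^2\,da .
$$
We call a sequence of vectors $\Xi$ \emph{low} if $\|\Xi\|^2+R(\Xi,K\Xi)$ is
bounded.

\begin{lemma}\label{lem:apriori}
Let $\Xi$ be low and supported in $\{\NN_\theta\le\Lambda\}$, with $\Lambda$ fixed.
Then $\|B(g)\Xi\|$ is bounded, and $e^{itB(g)}\Xi$ is low for $|t|\le1$.
\end{lemma}

\begin{proof}
We estimate all translates of $g$ together. Let
$$
\beta=\sup_{a\in\T}\br^{-3}\|B(g_a)\Xi\| .
$$
This is finite for each member of the sequence, because $\Xi\in H^1$. Constants
in this proof may depend on $\Lambda$ but not on $a$.

Choose a function in $C_c^\infty(\R)$ equal to $1$ on the support of $\hat\gamma$.
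Rescale and periodize its inverse Fourier transform, and the derivative of that
transform. This gives kernels with
$|\zeta_0(x)|+|\zeta_1(x)|\le CR^{-1}\langle x\rangle^{-5}$ and
$$
g_a=\int_\T\zeta_0(a-a')g_{a'}\,da',\qquad
Rg_a'=\int_\T\zeta_1(a-a')g_{a'}\,da' .
$$
The second formula gives $R\|B(g_a')\Xi\|\le C\beta\br^3$. The first formula, the
Schwarz inequality and $\omega_a\le\br^2\omega$ give
\begin{equation}\label{support}
\rho(\omega_a)\le CR\br^2,\qquad \theta\rho(g_a)^2\le C\br^2
\qquad\text{on }\{\NN_\theta\le\Lambda\}.
\end{equation}

Fix $a$ and write $B=B(g_a)$, $W_t=e^{itB}$. For $|t|\le1$ the flow changes
$\rho(\omega_a)$ by a bounded factor, and $\rho(g_a)$ by at most
$C\rho(\omega_a)/R$. Hence $Y_a\le y:=CR\br^4$ on the support of $W_t\Xi$.

Since $\Xi$ is low, we have $(\Xi,(H-E_0)\Xi)\le C$, and
$\theta R\|D\Xi\|^2\le C/R$ by \eqref{tangent}. The two parts of Lemma
\ref{lem:flow} give
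\begin{equation}\label{cost}
\begin{aligned}
\sum_\pm(W_{\pm t}\Xi,KW_{\pm t}\Xi)
&\le CR^{-1}\br^2+C\theta Rt^2\|B(g_a')\Xi\|^2\\
&\le CR^{-1}\big(\br^2+\theta t^2\beta^2\br^6\big).
\end{aligned}
\end{equation}

We now localize in the spectrum of $B$. Take a real, even, smooth function $h$
supported in $|t|\le\br^{-2}$, with $\int h^2=1$ and $\int h'^2\le C\br^4$. For
$z\in\R$ set
$$
\Xi_z=\hat h(z-B)\Xi=\frac1{\sqrt{2\pi}}\int h(t)e^{-itz}W_t\Xi\,dt .
$$
On the support of $\Xi_z$ we have $Y_a\le y$. So \eqref{key} with $s=-z/2y$ gives
$$
4y(\Xi_z,K\Xi_z)\ge(\Xi_z,(2zB-z^2)\Xi_z)=\|B\Xi_z\|^2-\|(z-B)\Xi_z\|^2 .
$$
Integrate over $z$. Using Plancherel's theorem on the left and the spectral
theorem on the right, and then \eqref{cost}, we obtain
$$
\|B\Xi\|^2\le4y\int h(t)^2(W_t\Xi,KW_t\Xi)\,dt+C\br^4
\le C\br^6(1+\theta\beta^2).
$$
Thus $\beta^2\le C+C\theta\beta^2$. Since $\theta\to0$, $\beta$ is bounded. The
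second assertion is now \eqref{cost} at $a=0$.
\end{proof}

\begin{lemma}\label{lem:virial}
Let $\Psi$ be a sequence in the form domain with $(\Psi,(1+\NN_\theta)\Psi)$
bounded. Suppose that the spectral measure of $RK$ in $\Psi$ converges vaguely on
$[0,\infty)$ to $Z\delta_0$. Then for every $b\in\R$
$$
b^2Z\le\liminf\|(B(g)-b)\Psi\|^2 .
$$
\end{lemma}

\begin{proof}
Write $B=B(g)$. We may assume that the right side is a finite limit, so that
$\|B\Psi\|$ is bounded. Choose $\tau\to0$ so slowly that
$\Phi=1_{[0,\tau]}(RK)\Psi$ satisfies $\|\Phi\|^2\to Z$, and put
$\Theta=\Psi-\Phi$. Then $1_{[0,\lambda]}(RK)\Theta\to0$ for every fixed
$\lambda$. By Chebyshev's inequality,
\begin{equation}\label{orth}
(\Theta,\Xi)\to0\qquad\text{for every low sequence }\Xi .
\end{equation}
Let $\kappa:[0,\infty)\to[0,\pi/2]$ be smooth, equal to $0$ on $[0,1]$ and to
$\pi/2$ on $[2,\infty)$. For fixed $\Lambda\ge1$ set
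$\chi=\chi_\Lambda=\cos\kappa(\NN_\theta/\Lambda)$.

\step{1} The form of $K$ at $\chi\Phi$ and at $\chi^2\Phi$ is $o(1/R)$, and
$$
\limsup\|(1-\chi)\Phi\|^2\le C\Lambda^{-1/2}
$$
with $C$ independent of $\Lambda$.

The Schwarz inequality and $\omega(a)\omega(x-a)\le\omega(x)$ give
$$
|\partial_j\NN_\theta|^2\le C\omega(x_j)(R^{-4}+\theta R^{-2}\NN_\theta).
$$
Integration by parts in $a$ gives
$|\sum_j\partial_j\NN_\theta|\le2\NN_\theta/R$. Apply the IMS formula for $K\ge0$
to the partition $\cos\kappa,\sin\kappa$. The error is supported in
$\{\NN_\theta\le2\Lambda\}$, and there it is at most
$$
C\sum_j|\partial_j\NN_\theta|^2+C\theta R\Big|\sum_j\partial_j\NN_\theta\Big|^2
\le C_\Lambda(R^{-3}+\theta R^{-1})=o(1/R).
$$
Using this twice proves the first claim. In particular $(1-\chi)\Phi$ is low, so
by \eqref{orth}
$$
\|(1-\chi)\Phi\|^2\le(\Phi,(1-\chi)\Phi)=((1-\chi)\Psi,\Phi)+o(1)
\le C\Lambda^{-1/2}+o(1).
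$$

\step{2} $(\chi\Phi,B\chi\Phi)\to0$.

By \eqref{support}, $Y_0\le C_\Lambda R$ on the support of $\chi$. Optimizing over
$s$ in \eqref{key} gives
$|(\chi\Phi,B\chi\Phi)|^2\le C_\Lambda R(\chi\Phi,K\chi\Phi)$, which tends to zero
by Step 1.

\step{3} With $\Xi=\chi^2\Phi$ we have $(\Theta,B\Xi)\to0$.

By Lemma \ref{lem:apriori}, $\|B\Xi\|$ is bounded and $\sin(tB)\Xi$ is low for
$0<t\le1$. Hence $(\Theta,\sin(tB)\Xi)\to0$. Take a second cutoff parameter
$\Lambda'$ and write $\Theta=(\Psi-\chi_{\Lambda'}\Phi)-(1-\chi_{\Lambda'})\Phi$.
Since $|z-t^{-1}\sin tz|\le|z|\min(2,t|z|)$,
$$
|(\Theta,(B-t^{-1}\sin tB)\Xi)|\le
\|B\Xi\|\Big(t\|B(\Psi-\chi_{\Lambda'}\Phi)\|+2\|(1-\chi_{\Lambda'})\Phi\|\Big).
$$
For fixed $\Lambda'$ the norm multiplying $t$ is bounded, again by Lemma
\ref{lem:apriori}. Take the upper limit along the sequence, then let $t\to0$, and
then $\Lambda'\to\infty$. By Step 1 this proves Step 3.

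\medskip
Because $B$ is of first order,
${\rm Re}\,(\Phi,B\chi^2\Phi)=(\chi\Phi,B\chi\Phi)$. Steps 2 and 3 therefore give
${\rm Re}\,(B\Psi,\Xi)\to0$, and so
$$
|b|\,|{\rm Re}\,(\Psi,\Xi)|\le\|(B-b)\Psi\|\,\|\Phi\|+o(1).
$$
Finally $(\Psi,\Xi)=\|\Phi\|^2-((1-\chi^2)\Psi,\Phi)=Z+O(\Lambda^{-1/2})+o(1)$.
Letting $\Lambda\to\infty$ proves the lemma.
\end{proof}

It remains to apply Lemma \ref{lem:virial} to wave packets made from $A\Omega$.

\medskip
\noindent{\it Proof of Theorem \ref{thm:gas}.}

\step{1} We may assume that $A$ is bounded.

Let $A^{(n)}=\max(-n,\min(n,A))$. The measure $\nu_L$ is at most twice the sum of
the corresponding measures for $A^{(n)}$ and $A-A^{(n)}$. By \eqref{moments} the
latter has mass at most $C/n^2$. Passing to a subsequence along which both
converge, we see that the theorem for $A^{(n)}$ gives $\int Z\,dk\le C/n^2$.

\step{2} Construction of the wave packets.

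Let $0<\eta<1$ and choose $\gamma$ by Lemma \ref{lem:small}. Choose a real
$f\in C_c^\infty(\R)$ with $\int f^2=1$ and with $|\gamma-1|<\eta$ on its support.
Let $A_y=e^{-iyP}Ae^{iyP}$, and for $k\in\R$ set
$$
\Psi_k=R^{1/2}\hat f(R(P-k))A\Omega
=\frac1{\sqrt{2\pi R}}\int_\R f(y/R)e^{iky}A_y\Omega\,dy .
$$
Put $\iota=1$ if $\epsilon\not\equiv0$, and $\iota=0$ otherwise. Define
$$
d_{L,R}(k)=\|(J(g)-k)\Psi_k\|^2+\iota\|\rho(g)\Psi_k\|^2
+\eta^2(\Psi_k,(1+\NN_\iota)\Psi_k)
$$
and $d(k)=\liminf_R\liminf_Ld_{L,R}(k)$, where $R$ runs through the integers. We
claim that, with $C$ independent of $\eta$,
\begin{equation}\label{fatou}
\int_\R d(k)\,dk\le C\eta^2 .
\end{equation}

Let $X$ be $J(g)-P$ or a bounded multiplication operator. Plancherel's theorem
gives
$$
\int\|X\Psi_k\|^2dk=\frac1R\int f(y/R)^2\|XA_y\Omega\|^2dy .
$$
If $R$ and then $L$ are large, and $y/R$ lies in the support of $f$, then $A_y$
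depends only on particles at points where $|g-1|\le\eta$. Therefore
$$
(J(g)-P)A_y\Omega=A_yJ(g)\Omega-i\sum_j(g(x_j)-1)(\partial_jA_y)\Omega
$$
has norm at most $C\eta$. Multiplication operators commute with $A_y$, and
$$
(\Omega,\NN_\iota\Omega)\le2N/L+2\iota\|\rho(g)\Omega\|^2 .
$$
Also $\int\|(P-k)\Psi_k\|^2dk=R^{-2}\|f'\|^2\|A\Omega\|^2$. Hence
$\limsup_R\limsup_L\int d_{L,R}\,dk\le C\eta^2$, and Fatou's lemma gives
\eqref{fatou}.

\step{3} For almost every $k$ we have $k^2Z(k)\le2(1+\epsilon'(k)^2)\,d(k)$.

Let $\mu_\tau$ be the momentum marginal of $\nu$ restricted to
$\{(p,E):E\le\epsilon(p)+\tau\}$, and let $Z_\tau$ be the density of its
absolutely continuous part. Then $Z_{1/n}\to Z_0=Z$ almost everywhere. By the
differentiation theorem for measures, for almost every $k$,
\begin{equation}\label{lebesgue}
\lim_{R\to\infty}\int R|\hat f(R(p-k))|^2d\mu_\tau(p)=Z_\tau(k),
\qquad\tau=0,1,\tfrac12,\tfrac13,\dots
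\end{equation}
Fix a point $k$ with these properties, at which $d(k)<\infty$ and $\epsilon$ is
differentiable. By Proposition \ref{prop:lip} almost every point qualifies. Put
$\epsilon_0=\epsilon(k)$ and $V=\epsilon'(k)$.

If $\iota=0$, take $\theta=0$. Then $K=H-E_0$ and \eqref{tangent} holds. If
$\iota=1$, consider the inequality
\begin{equation}\label{parabola}
\epsilon(p)-\epsilon_0-V(p-k)\ge-\tfrac14\theta\big(R(p-k)^2+R^{-1}\big),
\qquad p\in\R .
\end{equation}
For fixed $\theta>0$ it holds for all large $R$. Near $k$ this follows from
differentiability, since the right side is at most $-\frac12\theta|p-k|$.
Elsewhere it follows because $\epsilon$ is bounded below. So we can choose
$\theta=\theta(R)\in[1/R,1]$, tending to zero, for which \eqref{parabola} holds
for all large $R$. The functions $\epsilon_L$ are uniformly bounded below and
converge locally uniformly. Hence \eqref{tangent} holds once $L$ is large,
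depending on $R$.

Regard $K$ as a function $K(p,E)$ of $(P,H-E_0)$. As $L\to\infty$, the spectral
measure of $RK$ in $\Psi_k$ converges weakly to the image $\sigma_R$ of
$R|\hat f(R(p-k))|^2d\nu(p,E)$ under $RK$. In both cases
$K(p,E)\ge E-\epsilon(p)$. By \eqref{lebesgue}, for every $\lambda>0$ and $n$,
$$
\limsup_R\sigma_R([0,\lambda])\le Z_{1/n}(k).
$$
On the other hand, $RK(p,\epsilon(p))\to0$ uniformly for bounded $R(p-k)$. We
apply \eqref{lebesgue} with $\tau=0$, and with $|\hat f|^2$ cut off to the
intervals $[-n,n]$; the differentiation theorem holds equally for these countably
many kernels. This gives $\liminf_R\sigma_R([0,\lambda])\ge Z(k)$ for almost every
$k$. Thus $\sigma_R\to Z(k)\delta_0$ vaguely.

We can now choose a sequence $R\to\infty$, and for each of its members a
sufficiently large $L$, such that \eqref{tangent} holds, $d_{L,R}(k)\to d(k)$, and
the spectral measure of $RK$ in $\Psi_k$ tends vaguely to $Z(k)\delta_0$. Since
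$\NN_\theta\le\NN_\iota$, Lemma \ref{lem:virial} applies. With $b=k$ it gives
Step 3.

\medskip
By Step 3, \eqref{fatou} and Proposition \ref{prop:lip},
$\int k^2Z(k)\,dk\le C\eta^2$. As $\eta$ was arbitrary, the theorem follows. \qed

\section{Mobile Impurity: Model and Statement of Results}\label{sec:imp}

We add to the gas a distinguishable particle with position $x_0$ and mass
$M\in(0,\infty)$. The Hamiltonian is
$$
\wt H=H+\frac{p_0^2}{2M}+\sum_{j=1}^Nu(x_j-x_0),\qquad u=c_1\delta+w_1,
$$
where $c_1\in\R$ and $w_1\in C_c^2(\R)$ is real. The symbols $\rho,J,P$ continue to
refer to the gas. The operators of Section \ref{sec:current} for the whole system
are written $\wt\rho,\wt J,\wt P$. The transformation $e^{ix_0P}$ identifies the
restriction of $\wt H$ to the subspace $\wt P=k$ with the operator
$$
\wt H(k)=H+\frac{(k-P)^2}{2M}+\rho(u)
$$
on the Hilbert space of the gas. We use this formula for all real $k$. The vector
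$L^{-1/2}e^{ikx_0}\otimes\Omega$, which describes a bare impurity of momentum $k$,
corresponds to $\Omega$. We set
$$
\wt\epsilon_L(k)=\inf\sigma(\wt H(k))-E_0,\qquad
Z_L(k,\tau)=\big\|1_{[0,\tau]}\big(\wt H(k)-E_0-\wt\epsilon_L(k)\big)\Omega\big\|^2 .
$$
The number $Z_L(k,0)$ is the usual quasiparticle weight. We make one assumption
on the gas:
\begin{equation}\label{A}
\liminf_{L\to\infty}\epsilon_L(k_0)>0\quad\text{for some }k_0 .
\end{equation}
It would follow from the positivity of the phonon velocity conjectured in
\cite{CDZ}. We prove it only for contact interactions.

\begin{proposition}\label{prop:LL}
Condition \eqref{A} holds if $w=0$, for every $c\in(0,\infty]$ and every density.
\end{proposition}

\begin{theorem}\label{thm:imp}
Assume \eqref{A} and $u\ne0$. Then for every $k_*<\infty$
$$
\lim_{\tau\downarrow0}\ \limsup_{L\to\infty}\ \frac1L\sum_{|k|\le k_*}Z_L(k,\tau)=0 .
$$
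\end{theorem}

In particular $Z_L(\cdot,0)$ tends to zero in mean on bounded intervals. The
theorem makes no assertion about an individual momentum.

\section{Mobile Impurity: Proof of Results}\label{sec:impproof}

\noindent{\it Proof of Proposition \ref{prop:LL}.}
Let $\vartheta(s)=2\arctan(s/c)$. We use the following facts
\cite{LL,YY,Do}, see \cite{Gi} for $c=\infty$. For $I_1<\dots<I_N$ in
$\Z+\frac{N+1}2$ the equations
$$
Lk_j+\sum_l\vartheta(k_j-k_l)=2\pi I_j,\qquad j=1,\dots,N,
$$
have a unique real solution. These solutions label a basis of joint eigenvectors
of $H$ and $P$, with eigenvalues $E=\frac12\sum k_j^2$ and
$k=\sum k_j=\frac{2\pi}L\sum I_j$.

Put $d_j=k_{j+1}-k_j$ and $n_j=I_{j+1}-I_j-1\ge0$. For positive gaps, the
differences of consecutive equations read
$$
F_j(d):=Ld_j+\sum_l\int_0^{d_j}\vartheta'(s+r_{jl})\,ds=2\pi(1+n_j),
$$
where $r_{jl}$, the distance from $k_l$ to $[k_j,k_{j+1}]$, is a sum of other
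gaps. The function $F_j$ is nonincreasing in the other gaps, and
$L\le\partial F_j/\partial d_j\le L+2N/c$. Solving the $j$-th equation for $d_j$
therefore defines a bounded map $d\mapsto S(d,n)$, nondecreasing in $d$ and in
$n$. Its iterates, started at $d=0$, increase to a fixed point. A fixed point
gives a solution of the original equations, and hence the unique one.

Consequently $d\ge d^0$, where $d^0$ is the solution for $n=0$. Let
$r=2\pi/(L+2N/c)$. The bound on $\partial F_j/\partial d_j$ then gives
$d_j^0\ge r$ and $d_j-d_j^0\ge rn_j$. We have
$$
E=\frac{k^2}{2N}+\frac1{2N}\sum_{i<l}(k_l-k_i)^2,
$$
so the ground state has $n=0$ and $k=0$, and
$$
E-E_0\ge\frac{r^2}N\sum_jn_j\sum_{i\le j<l}(l-i)=\frac{r^2}2\sum_jn_j\,j(N-j).
$$
Modulo $\frac{2\pi N}L$, the momentum $k$ equals $\frac{2\pi}L\sum_jn_j(N-j)$. Its
distance from $\frac{2\pi N}L\Z$ is thus at most
$\frac{2\pi}L\sum_jn_j\min(j,N-j)$. It follows that
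$$
\epsilon_L(k)\ge\frac{r^2NL}{8\pi}\,{\rm dist}\Big(k,\frac{2\pi N}L\Z\Big),
\qquad k\in\frac{2\pi}L\Z .
$$
The coefficient has a positive limit, so \eqref{A} holds with $k_0=\pi\rho_0$.
\qed

\medskip
We turn to Theorem \ref{thm:imp}. The Sobolev inequality, \eqref{number} and Lemma
\ref{lem:local} show that for every $\tau>0$, uniformly in $a$,
\begin{equation}\label{formbound}
\sum_{j=1}^N\delta(x_j-a)+\rho(e^{-|x-a|})\le\tau(H-E_0)+C_\tau .
\end{equation}
So $\wt\epsilon_L\ge-C$. The function $t_L(k)=\wt\epsilon_L(k)-k^2/2M$ is even. It
is concave, being an infimum of affine functions. The trial state $\Omega$ shows
that $t_L\le C$. After passing to a subsequence we may therefore assume that
$\wt\epsilon_L\to\wt\epsilon$ and $t_L\to t$ locally uniformly. The next lemma
says that the dressed impurity does not move like a free one.

\begin{lemma}\label{lem:mass}
Let $u\ne0$. Then $t(k)<t(0)$ for all $k\ne0$. Consequently
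$M\wt\epsilon\,'(k)\ne k$ for almost every $k$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by concavity. Since $t(k)\le t(0)$,
we suppose that $t(k)=t(0)$ for some $k>0$. Let $\psi$ be a normalized ground
state of $\wt H(0)$. Put $T=H-E_0+P^2/2M$ and $\|\Xi\|_*^2=(\Xi,(T+1)\Xi)$. By
\eqref{formbound}, $\|\psi\|_*$ is bounded, and
\begin{equation}\label{ubound}
|(\Xi,\rho(u_a)\Xi')|\le\big(\tau\|\Xi\|_*+C_\tau\|\Xi\|\big)\|\Xi'\|_* .
\end{equation}

\step{1} With $\psi_a=e^{-iaP}\psi$ we have $\|\psi_a-\psi\|_*\to0$, locally
uniformly in $a$.

Let $S=T+\rho(u)-t_L(k)$. The definition of $t_L(\pm k)$ gives $\pm kP/M\le S$.
Moreover $(\psi,S\psi)=t_L(0)-t_L(k)\to0$. Hence
$$
\Big|\frac{d}{da}(\psi_a,\psi)\Big|=|(\psi_a,P\psi)|
\le\frac Mk(\psi_a,S\psi_a)^{1/2}(\psi,S\psi)^{1/2}\to0
$$
uniformly in $a$, and so $\|\psi_a-\psi\|\to0$ locally uniformly. Subtracting the
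eigenvalue equations of $\psi_a$ and $\psi$ gives
\begin{equation}\label{difference}
(T+\rho(u_a)-t_L(0))(\psi_a-\psi)=\rho(u-u_a)\psi .
\end{equation}
Take the inner product with $\psi_a-\psi$ and use \eqref{ubound}. This proves
Step 1.

\step{2} In the state $\psi$, the expected number of gas particles in any fixed
interval tends to zero.

Let $\zeta\in C_c^\infty(\R)$ be real and nonzero, with $\int\zeta=0$. The function
$G=\zeta*u$ belongs to $C_c^\infty(\R)$. It is nonzero, since $\hat\zeta$ and
$\hat u$ are nonzero entire functions. Integrate \eqref{difference} against
$\zeta(a)$. By Step 1, $(\Xi,\rho(G)\psi)\to0$ whenever $\|\Xi\|_*$ is bounded.

The vector $\Xi=\arctan(\rho(G))\psi$ has bounded $\|\cdot\|_*$ norm, by the IMS
formula, \eqref{number} and Lemma \ref{lem:local}. Thus $\rho(G)\to0$ in
probability with respect to $|\psi|^2$. For $\tau>0$ let
$F=\tau\arctan(\rho(G)/\tau)$. Then
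$$
\Big(\psi,\frac{\rho(G'^2)}{1+\rho(G)^2/\tau^2}\psi\Big)
=(\psi,i[J(G'),F]\psi)\le\pi\tau\int|\psi|\,|J(G')\psi|\le C\tau,
$$
where the last inequality uses Lemma \ref{lem:local}. The denominator tends to $1$
in probability, and $\|\rho(G'^2)\psi\|$ is bounded. Letting $L\to\infty$ and then
$\tau\to0$ gives $(\psi,\rho(G'^2)\psi)\to0$. The same holds for every translate
of $G$, which proves Step 2.

\step{3} Step 2 is impossible.

Fix $n$. Take $0\le f\in C_c^\infty(\R)$ equal to $1$ on an interval $I$ of length
$n^2+C(n+1)$, where $C$ exceeds the range of $w$. With $\kappa$ as in Lemma
\ref{lem:virial}, the vector $\cos\kappa(2\rho(f))\,\psi$ has no particles in $I$.
By Step 2 its norm tends to $1$ and its IMS error tends to zero. So the form of
$H-E_0$ at this vector is at most $C+o(1)$, with $C$ independent of $n$.

Put $n$ new particles into $I$, each in the Dirichlet ground state of its own
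interval of length $n$, and out of range of all other particles. This costs
$\pi^2/2n$. Thus $\limsup_L(E_0(N+n)-E_0)\le C$, with $C$ independent of $n$.

On the other hand, $v\ge0$, so averaging over the $N$-particle subsystems gives
$E_0(N+n)\ge(1+n/N)E_0$. Also $E_0\ge N/C$. Indeed, divide $\T$ into
$\lfloor N/2\rfloor$ equal intervals. There are always at least $N/4$ disjoint
pairs whose members share an interval, and the Neumann energy of such a pair is
bounded away from zero. Hence $E_0(N+n)-E_0\ge n/C$, a contradiction for large
$n$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:imp}.}
Suppose the theorem fails. Then along some subsequence there are $\tau_L\to0$ such
that $L^{-1}\sum_{|k|\le k_*}Z_L(k,\tau_L)$ stays away from zero. Choose
$\phi\in C_c^\infty(\R)$ with $|\hat\phi|\ge1$ on $[-k_*,k_*]$. Let $\nu_L$ now be
the joint spectral measure of $(\wt P,\wt H-E_0)$ in $\phi\otimes\Omega$. Its
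momentum marginal is $\frac{2\pi}L\sum_k|\hat\phi(k)|^2\delta_k$. The energy is
bounded below and has bounded mean. So we may assume that $\nu_L\to\nu$ weakly,
and that $\epsilon_L$ and $\wt\epsilon_L$ converge locally uniformly.

The measure $\nu$ gives positive mass to the graph of $\wt\epsilon$, and its
momentum marginal $|\hat\phi(k)|^2dk$ is absolutely continuous. Define $Z$ as in
Section \ref{sec:gas}, with $\wt\epsilon$ in place of $\epsilon$. Then
$\int Z\,dk>0$. We shall show that $Z=0$ almost everywhere.

By \eqref{formbound} there is a constant $C_1$ such that, with
$\wt E_0=E_0-C_1$,
$$
H-E_0+p_0^2+1\le C(\wt H-\wt E_0).
$$
Lemma \ref{lem:flow} remains true for $\wt H,\wt E_0,\wt P$ and
$\wt B=\wt J-V\wt\rho$, where the flow moves the impurity as well. Indeed, the
computation in its proof bounds the new terms in the first inequality by
$$
Ct^2R^{-2}\Big(p_0^2+1+\sum_{j=1}^N\delta(x_j-x_0)+\rho(e^{-|x-x_0|})\Big),
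$$
and \eqref{formbound} controls this expression. In the second inequality one only
has to add $p_0^2+1$ to $\EE(\omega)$. The proofs of Lemmas \ref{lem:apriori} and
\ref{lem:virial} use only Lemma \ref{lem:flow}, the formulas of Section
\ref{sec:current} and the IMS formula. So they too hold for the system with the
impurity.

Now repeat Steps 2 and 3 of the proof of Theorem \ref{thm:gas}, with
$\phi_y\otimes\Omega$ in place of $A_y\Omega$. By \eqref{A} we are in the case
$\iota=1$. Since $|g-1|\le\eta$ on the support of $\phi_y$ and $g'=O(1/R)$, Lemma
\ref{lem:small} gives, for $R$ and then $L$ large,
$$
\|(\wt J(g)-\wt P)\,\phi_y\otimes\Omega\|\le C\eta,\qquad
\|(\wt\rho(g)-M)\,\phi_y\otimes\Omega\|\le C\eta .
$$
The expectation of $\NN_1$, formed with $\wt\rho$, in $\phi_y\otimes\Omega$ is at
most $C(1+\|g\|_\infty^2)$. For the function $\gamma$ constructed in Lemma
\ref{lem:small} this is bounded independently of $\eta$. Hence \eqref{fatou}
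holds when $\rho(g)$ is replaced by $\wt\rho(g)-M$ in the second term of
$d_{L,R}$.

Step 3 required only that the finite volume edges are uniformly bounded below, and
that they converge locally uniformly to a function which is differentiable almost
everywhere. Both properties hold for $\wt\epsilon_L$. We take
$\epsilon_0=\wt\epsilon(k)+C_1$ and $V=\wt\epsilon\,'(k)$, and apply Lemma
\ref{lem:virial} with $b=k-MV$. The result is
$$
\int\frac{(k-M\wt\epsilon\,'(k))^2}{1+\wt\epsilon\,'(k)^2}\,Z(k)\,dk\le C\eta^2 .
$$
Let $\eta\to0$. By Lemma \ref{lem:mass}, $Z=0$ almost everywhere, which is the
desired contradiction. \qed

\begin{thebibliography}{99}

\bibitem{CZ} H. Castella, X. Zotos, Exact calculation of spectral properties of a
particle interacting with a one-dimensional fermionic system, Phys. Rev. B 47
(1993), 16186.

\bibitem{CDZ} H.D. Cornean, J. Derezi\'nski, P. Zi\'n, On the infimum of the
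energy-momentum spectrum of a homogeneous Bose gas, J. Math. Phys. 50 (2009),
062103; arXiv:math-ph/0511007.

\bibitem{Do} T.C. Dorlas, Orthogonality and completeness of the Bethe ansatz
eigenstates of the nonlinear Schroedinger model, Commun. Math. Phys. 154 (1993),
347--376.

\bibitem{Fe} R.P. Feynman, Atomic theory of the two-fluid model of liquid helium,
Phys. Rev. 94 (1954), 262--277.

\bibitem{FC} R.P. Feynman, M. Cohen, Energy spectrum of the excitations in liquid
helium, Phys. Rev. 102 (1956), 1189--1204.

\bibitem{FP} J. Fr\"ohlich, C. Pfister, On the absence of spontaneous symmetry
breaking and of crystalline ordering in two-dimensional systems, Commun. Math.
Phys. 81 (1981), 277--298.

\bibitem{Gi} M. Girardeau, Relationship between systems of impenetrable bosons and
fermions in one dimension, J. Math. Phys. 1 (1960), 516--523.

\bibitem{HH} D. Hasler, I. Herbst, Absence of ground states for a class of
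translation invariant models of non-relativistic QED, Commun. Math. Phys. 279
(2008), 769--787.

\bibitem{IG} A. Imambekov, L.I. Glazman, Phenomenology of one-dimensional quantum
liquids beyond the low-energy limit, Phys. Rev. Lett. 102 (2009), 126405.

\bibitem{ISG} A. Imambekov, T.L. Schmidt, L.I. Glazman, One-dimensional quantum
liquids: beyond the Luttinger liquid paradigm, Rev. Mod. Phys. 84 (2012), 1253.

\bibitem{KG} A. Kamenev, L.I. Glazman, Dynamics of a one-dimensional spinor Bose
liquid: a phenomenological approach, Phys. Rev. A 80 (2009), 011603(R).

\bibitem{KPKG} M. Khodas, M. Pustilnik, A. Kamenev, L.I. Glazman, Dynamics of
excitations in a one-dimensional Bose liquid, Phys. Rev. Lett. 99 (2007), 110405.

\bibitem{KKMST} N. Kitanine, K.K. Kozlowski, J.M. Maillet, N.A. Slavnov,
V. Terras, Form factor approach to dynamical correlation functions in critical
models, J. Stat. Mech. (2012), P09001.

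\bibitem{LL} E.H. Lieb, W. Liniger, Exact analysis of an interacting Bose gas. I,
Phys. Rev. 130 (1963), 1605--1616.

\bibitem{MPM} L. Markhof, M. Pletyukhov, V. Meden, Investigating the roots of the
nonlinear Luttinger liquid phenomenology, arXiv:1904.06220.

\bibitem{Or} G. Orso, Explicit proof of Anderson's orthogonality catastrophe for
the one-dimensional Fermi polaron with attractive interaction, arXiv:2604.12475.

\bibitem{PS} L. Pitaevskii, S. Stringari, Uncertainty principle, quantum
fluctuations, and broken symmetries, J. Low Temp. Phys. 85 (1991), 377--388.

\bibitem{Pu} M. Pustilnik, Dynamic structure factor of the Calogero--Sutherland
model, Phys. Rev. Lett. 97 (2006), 036404.

\bibitem{PKKG} M. Pustilnik, M. Khodas, A. Kamenev, L.I. Glazman, Dynamic response
of one-dimensional interacting fermions, Phys. Rev. Lett. 96 (2006), 196405.

\bibitem{YY} C.N. Yang, C.P. Yang, Thermodynamics of a one-dimensional system of
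bosons with repulsive delta-function interaction, J. Math. Phys. 10 (1969),
1115--1122.

\end{thebibliography}

\end{document}
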